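\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rb}{\overline{\mathbb R}{}^n}
\newcommand{\Bb}{\overline B}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Removable sets for quasiconformal immersions]{A characterization of porous removable sets for quasiconformal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$, and let $E\subset\R^n$ be a compact set that is a countable union of porous sets. We prove that $E$ is removable for quasiconformal immersions if and only if it contains no uniformly perfect subset. The same condition decides whether the global homeomorphism theorem holds on the complement of $E$. This settles Zorich's removability problem for all compact subsets of Lipschitz hypersurfaces and, more generally, for all compact sets of Assouad dimension less than $n$. Removability is not governed by size: there are removable sets of Hausdorff dimension arbitrarily close to $n$, and removable subsets of a segment of almost full length.
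\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In dimensions $n\ge3$, local injectivity of a mapping of bounded distortion has strong global consequences. This paper determines, within a large class, the singular sets that leave these consequences intact.

Write $\Rb=\R^n\cup\{\infty\}$. A \emph{$K$-quasiconformal immersion} of an open set $G\subset\Rb$ is a mapping $f:G\to\Rb$ that is a sense-preserving $K$-quasiconformal embedding near each point of $G$. A compact set $E\subset\R^n$ is \emph{removable for quasiconformal immersions} if, for every open set $U\subset\Rb$ and every $K\geq1$, each $K$-quasiconformal immersion of $U\setminus E$ extends to a quasiconformal immersion of $U$.

Zorich \cite{Zor67} proved Lavrentiev's conjecture that every quasiconformal immersion $\R^n\to\R^n$, $n\ge3$, is a homeomorphism. Isolated singularities were shown to be removable by Zorich \cite{Zor70} and by Agard and Marden \cite{AM}. Martio, Rickman and V\"ais\"al\"a \cite{MRV} and Martio and Srebro \cite{MS} found a universal radius of injectivity. Gromov \cite[6.30]{Gro99} and Zorich \cite{Zor00} extended the global homeomorphism theorem to conformally parabolic manifolds; see also \cite{HP}. In particular, every quasiconformal immersion of $\Rb\setminus E$ is injective when $E$ has zero conformal capacity. Such sets have Hausdorff dimension zero.

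Zorich has asked which larger sets are removable. We refer to his survey \cite{Zor92}, to his notes \cite{Zor01,Zor09} on removable and non-removable singularities, and to the lecture \cite{ZorTalk}, where a segment is proposed as the model case. A singular $(n-2)$-plane allows winding and is therefore not removable, but this obstruction is absent when the complement of $E$ is locally simply connected.

For bounded quasiregular mappings, where branching is allowed, Iwaniec \cite{Iwa} proved that closed sets of Hausdorff dimension zero are removable, and Rickman \cite{Ric} constructed non-removable Cantor sets of arbitrarily small dimension in $\R^3$. Bounded quasiconformal immersions of the three-dimensional ball with wild boundary behaviour were studied by Apanasov \cite{Apa}.

\subsection{Main results}
Let $0<p\le1$. A set $E\subset\R^n$ is \emph{$p$-porous} if every closed ball $\Bb(x,s)$ contains a point $y$ with
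$$\dist(y,E)\ge ps.$$
It is \emph{porous} if this holds for some $p$, which is equivalent to having Assouad dimension less than $n$; see \cite{Luu}. Compact subsets of Lipschitz hypersurfaces are porous, and so are Ahlfors regular sets of dimension less than $n$.

Let $0<c<1$. A compact set $C\subset\R^n$ with at least two points is \emph{$c$-uniformly perfect} if for every $x\in C$ and $0<s\le\diam C$ there is $y\in C$ with
$$cs\le|x-y|\le s.$$
Compact sets with no uniformly perfect subset were studied by Stankewitz, Sugawa and Sumi \cite{SSS} under the name \emph{hereditarily non uniformly perfect}. They turn out to be exactly the sets we are looking for.

\begin{thm}\label{main}
Let $n\ge3$, and let $E\subset\R^n$ be a compact set that is a countable union of porous sets. The following are equivalent:
\begin{enumerate}
\item[(1)] $E$ is removable for quasiconformal immersions;
\item[(2)] every quasiconformal immersion $\Rb\setminus E\to\Rb$ is injective;
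\item[(3)] there is no bounded quasiconformal immersion $\Rb\setminus E\to\R^n$;
\item[(4)] $E$ contains no uniformly perfect subset.
\end{enumerate}
Moreover, each of $(1)$, $(2)$ and $(3)$ implies $(4)$ for every nowhere dense compact set $E$.
\end{thm}

The central implication is $(4)\Rightarrow(1)$. It assumes nothing about the capacity or the $(n-1)$-dimensional measure of $E$, and it has a quantitative form, Theorem \ref{quant}. The sets satisfying (4) can have Hausdorff dimension arbitrarily close to $n$, so the global homeomorphism theorem holds on many domains that are far from parabolic. Every compact set of real numbers that contains no badly approximable number also satisfies (4). These examples are verified in Remarks \ref{rem:dim} and \ref{rem:BA}.

The converse implications come from the next theorem, which requires no porosity. It shows that a uniformly perfect subset prevents even a continuous extension of bounded immersions.

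\begin{thm}\label{example}
Let $n\ge3$, and let $E\subset\R^n$ be $c$-uniformly perfect. There are a Cantor set $C\subset E$ and a bounded smooth $K$-quasiconformal immersion $f:\Rb\setminus C\to\R^n$, with $K=K(n,c)$, such that $f$ is not injective and has no limit at some point of $C$.
\end{thm}

In particular, Theorem \ref{main} decides Zorich's model problem for every compact subset of a segment. The segment itself, being uniformly perfect, is not removable in any dimension. We claim no priority for individual non-removable examples, for which compare \cite{Zor09,Ric}; our aim is the exact criterion.

To prove $(4)\Rightarrow(1)$, we detect singularities by quadruples of points whose cross ratio is distorted more than an embedding would allow. A compactness argument shows that each such quadruple forces two more, at a smaller but comparable scale. Iteration produces a uniformly perfect set. Theorem \ref{example} uses the immersed punctured torus of Kirby \cite{Kir} and the corrugations of Nash and Kuiper \cite{Nash,Kui}.

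We do not obtain a characterization for arbitrary compact sets. Our proof that (4) is sufficient uses porosity in an essential way, and we leave open whether Lebesgue measure zero would be enough.

Section \ref{sec:prelim} fixes the notation, states the known results that we use, and proves three lemmas on cross ratios. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{example} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge3$. Open and closed Euclidean balls are denoted by $B(x,r)$ and $\Bb(x,r)$, and $2B$ is the ball concentric with $B$ of twice the radius. Convergence in $\Rb$ refers to the chordal metric. M\"obius transformations are sense-preserving. We write $\GL$ for the real $n\times n$ matrices of positive determinant and $\|\cdot\|$ for the operator norm.

The cross ratio of an ordered quadruple $Q=(a,b,c,d)$ of distinct points of $\Rb$ is
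$$[Q]=[a,b,c,d]:=\frac{|a-b|\,|c-d|}{|a-c|\,|b-d|},$$
where the two factors containing $\infty$, if any, are omitted. It is M\"obius invariant. Given a homeomorphism $\theta$ of $[0,\infty)$, an injective mapping $f$ is \emph{$\theta$-quasim\"obius} if $[fQ]\le\theta([Q])$ for all such $Q$ in its domain. An injective mapping $f$ into $\R^n$ is \emph{$\eta$-quasisymmetric} if
$$\frac{|f(y)-f(y')|}{|f(y)-f(y'')|}\le\eta\left(\frac{|y-y'|}{|y-y''|}\right)$$
for all distinct $y,y',y''$ in its domain.

A porous set has Lebesgue measure zero by the density theorem, and the closure of a $p$-porous set is $p$-porous.

\subsection{Quasiconformal mappings}
An embedding $f$ of a domain in $\R^n$ is \emph{$K$-quasiconformal} if $f\in W^{1,n}_{\rm loc}$ and $\|Df\|^n\le KJ_f$ almost everywhere. Near $\infty$, in the source or in the target, this is read in M\"obius coordinates.

We use the following standard facts from \cite{Vai71,Vai85}.
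\begin{enumerate}
\item[(F1)] An $\eta$-quasisymmetric mapping is $\theta$-quasim\"obius, with $\theta$ depending only on $\eta$.
\item[(F2)] A quasim\"obius mapping of a set $A\subset\Rb$ into $\Rb$ extends to a quasim\"obius embedding of $\overline A$. A sense-preserving quasim\"obius embedding of a domain is quasiconformal.
\item[(F3)] If a sequence of $\theta$-quasim\"obius mappings of a compact set converges to three distinct values at three points, then a subsequence converges uniformly to a $\theta$-quasim\"obius embedding.
\item[(F4)] An embedding that is a locally uniform limit of $K$-quasiconformal embeddings is $K$-quasiconformal. Isolated boundary points are removable for $K$-quasiconformal embeddings into $\Rb$.
\end{enumerate}
By (F2), we have the following extension principle.
\begin{enumerate}
\item[(F5)] Let $V$ be a ball and $E$ a closed set of measure zero. A quasim\"obius $K$-quasiconformal immersion of $V\setminus E$ extends to a $K$-quasiconformal embedding of $V$.
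\end{enumerate}
Indeed, the extension is quasiconformal, and its distortion inequality holds with the constant $K$ almost everywhere.

\begin{lem}\label{radius}
There are $L=L(n,K)>1$ and a homeomorphism $\theta=\theta_{n,K}$ of $[0,\infty)$ such that every $K$-quasiconformal immersion $B(x,Lr)\to\Rb$ is injective and $\theta$-quasim\"obius on $\Bb(x,r)$.
\end{lem}

\begin{proof}
By Martio and Srebro \cite{MS}, a $K$-quasiconformal immersion of a ball into $\Rb$ is injective on the concentric ball whose radius is smaller by a factor depending only on $n$ and $K$. After a M\"obius transformation, the resulting embedding takes values in $\R^n$. It is then $\eta_{n,K}$-quasisymmetric on the ball of half the radius by \cite{Vai81}, and (F1) applies.
\end{proof}

The next statement is the theorem of Gromov and Zorich \cite{Gro99,Zor00,HP} for the parabolic manifold $\mathbb S^{n-1}\times\R$, which is conformally equivalent to $\R^n\setminus\{0\}$, and the simply connected target $\Rb$.

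\begin{lem}\label{GHT}
Every quasiconformal immersion $\R^n\setminus\{0\}\to\Rb$ is injective.
\end{lem}

\subsection{Preliminary results}
Fix $K\ge1$ and $0<p\le1$, and let $L$ and $\theta$ be as in Lemma \ref{radius}. Choose $M\ge20$ and $\delta>0$ by
\begin{equation}\label{constants}
2\theta\left(\frac{144}{M}\right)\le\frac1{10},\qquad \delta:=\frac{p}{6M^4}.
\end{equation}
Let $U\subset\R^n$ be open, let $E\subset\R^n$ be a nonempty closed $p$-porous set, and let $f:U\setminus E\to\Rb$ be a $K$-quasiconformal immersion.

\begin{defn}\label{def:bad}
An ordered quadruple $Q$ of distinct points of $U\setminus E$ is \emph{regular} if its mutual distances and $\dist(Q,E)$ are all at least $\delta\diam Q$. A regular quadruple is \emph{bad} if $f$ is not injective on $Q$, or if
$$[fQ]>2\theta([Q]).$$
We put $B_Q:=\Bb(x,L\diam Q)$, where $x$ is the first point of $Q$.
\end{defn}

These notions are unchanged by similarities of the source and M\"obius transformations of the target. By Lemma \ref{radius},
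\begin{equation}\label{meets}
\text{if $Q$ is bad and $B_Q\subset U$, then $B_Q\cap E\ne\emptyset$.}
\end{equation}

The first lemma says that control of the regular quadruples gives control of all quadruples. It is an elementary counterpart of the fact that local quasigeodesics in hyperbolic space are quasigeodesics \cite{Gro87}. Note that $U\setminus E$ need not be connected.

\begin{lem}\label{localglobal}
There are $\kappa\in(0,1)$ and a homeomorphism $\Theta$ of $[0,\infty)$, depending only on $n,K,p$, with the following property. Let $B(b,R)\subset U$ and $\varepsilon\ge0$, and suppose that no bad quadruple $Q\subset B(b,R)$ satisfies $\dist(Q,E)>\varepsilon$. Then $f$ is injective and $\Theta$-quasim\"obius on
$$F:=\{y\in B(b,\kappa R):\dist(y,E)>6\varepsilon/p\}.$$
In particular, if $B(b,R)$ contains no bad quadruple, then $f$ extends to a $K$-quasiconformal embedding of $B(b,\kappa R)$.
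\end{lem}

\begin{proof}
Put $r_k:=RM^{-k}/10$ and $\kappa:=M^{-3}/20$, so that $\kappa R=r_3/2$. We may assume that $F\neq\emptyset$.

\smallskip
\emph{Step 1: rays.}
For $y\in\R^n$ and $k\ge0$, porosity provides a point $\xi_k(y)\in\Bb(y+3r_ke_1,r_k)$ with $\dist(\xi_k(y),E)\ge pr_k$. A \emph{ray to} $y\in F$ is a sequence $(x_k)_{k\ge0}$ with $x_0=\xi_0(b)$ and
\begin{equation}\label{ray}
r_k\le|x_k-y|\le5r_k,\qquad \dist(x_k,E)\ge pr_k .
\end{equation}
The point $\xi_k(y')$ satisfies \eqref{ray} whenever $|y-y'|\le r_k$. In particular, $\xi_0(b),\xi_1(y),\xi_2(y),\dots$ is a ray to $y$, which we call the \emph{standard} ray.

Every ray lies in $B(b,R)$ and satisfies
\begin{equation}\label{raydist}
r_i/2\le|x_i-x_j|\le6r_i\qquad\text{for } i<j,
\end{equation}
as well as
$$\dist(x_k,E)\ge\max\{pr_k,\ \dist(y,E)-5r_k\}\ge\frac p6\dist(y,E)>\varepsilon .$$
Hence a regular quadruple consisting of points of rays is never bad. By \eqref{constants}, \eqref{ray} and \eqref{raydist}, four consecutive points of a ray, taken in any order, form a regular quadruple.

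\smallskip
\emph{Step 2: the image of a ray.}
Composing with a M\"obius transformation, we assume that $f(\xi_0(b))=\infty$. For a ray $(x_k)$ to $y$, write $w_k:=f(x_k)$ and $d_k:=|w_k-w_{k+1}|$. By \eqref{raydist}, $[x_k,x_{k+1},x_{k+2},x_{k+3}]\le144/M$. Thus any four consecutive points $w_k$ are distinct, and
\begin{equation}\label{tenth}
[w_k,w_{k+1},w_{k+2},w_{k+3}]\le1/10 .
\end{equation}
We claim that
\begin{equation}\label{decay}
w_k\ne\infty\quad\text{and}\quad d_{k+1}\le d_k/5\qquad\text{for all } k\ge1 .
\end{equation}
Since $w_0=\infty$, the points $w_1,w_2,w_3$ are finite, and \eqref{tenth} gives $d_2\le(d_1+d_2)/10$. Suppose that $w_k,w_{k+1},w_{k+2}$ are finite and $d_{k+1}\le d_k/5$. Then $d_k/|w_k-w_{k+2}|\ge5/6$. Therefore \eqref{tenth} rules out $w_{k+3}=\infty$ and gives
$$d_{k+2}\le\tfrac{3}{25}|w_{k+1}-w_{k+3}|\le\tfrac3{25}(d_{k+1}+d_{k+2}).$$
This proves \eqref{decay} by induction.

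As $f$ is continuous at $y$, we have $w_k\to f(y)$. Summing \eqref{decay}, we obtain, for $j>k\ge1$,
\begin{equation}\label{tail}
|f(y)-w_{k+1}|\le\tfrac14d_k,\qquad \tfrac34d_k\le|w_j-w_k|\le\tfrac54d_k .
\end{equation}
A regular quadruple has cross ratio at most $\delta^{-2}$. Hence, for $k\ge2$,
$$\frac34\,\frac{d_k}{d_{k+1}}\le[w_{k+1},w_k,w_{k+2},w_{k-1}]\le2\theta(\delta^{-2}).$$
With $H:=\max\{5,3\theta(\delta^{-2})\}$, this gives
\begin{equation}\label{twosided}
d_k/H\le d_{k+1}\le d_k/5\qquad\text{for } k\ge2 .
\end{equation}

\smallskip
\emph{Step 3: two points.}
Let $y,y'\in F$ be distinct, put $t:=|y-y'|$, and define $\ell=\ell(y,y')\ge3$ by $r_{\ell+1}<t\le r_\ell$. Let $(x_k)$ be the standard ray to $y$. We show that
\begin{equation}\label{twopoints}
3d_{\ell+2}\le|f(y)-f(y')|\le\tfrac12d_{\ell-1}.
\end{equation}
Set $x'_k:=x_k$ for $k\le\ell$ and $x_k':=\xi_k(y')$ for $k>\ell$. This is a ray to $y'$, and we mark its data with primes. Since $w'_\ell=w_\ell$ and $d'_{\ell-1}=d_{\ell-1}$, the upper bound follows from \eqref{tail}.

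For the lower bound, let $m:=\ell+2$, so that $r_m<t/M$. The points $x_m,x_{m+1}$ are at distance at least $t/2$ from the points $x'_m,x'_{m+1}$. Consider
$$Q:=(x_m,x_{m+1},x'_m,x_{\ell-1}).$$
Its diameter is at most $6r_{\ell-1}$, while its mutual distances and its distance to $E$ are at least $pr_{\ell+3}$. Thus $Q$ is regular. By \eqref{raydist},
$$[Q]\le\frac{6r_m}{t/2}\cdot12\le\frac{144}M .$$
Hence $\Delta:=|w_m-w'_m|$ is positive, and \eqref{tail}, applied to both rays with $k=\ell-1$, gives
$$\frac35\,\frac{d_m}{\Delta}\le[fQ]\le\frac1{10}.$$
So $d_m\le\Delta/6$. The quadruple $(x'_m,x'_{m+1},x_m,x_{\ell-1})$ gives $d'_m\le\Delta/6$ in the same way. It follows that
$$|f(y)-f(y')|\ge\Delta-\tfrac54(d_m+d'_m)\ge\tfrac7{12}\Delta\ge3d_m,$$
and \eqref{twopoints} is proved. In particular, $f$ is injective on $F$.

\smallskip
\emph{Step 4: quasisymmetry.}
Let $y,y',y''\in F$ be distinct. Put $u:=|y-y'|/|y-y''|$ and $q:=\ell(y,y')-\ell(y,y'')-3$. Then $-q<4+\log_Mu$, so \eqref{twosided} and \eqref{twopoints} yield
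$$\frac{|f(y)-f(y')|}{|f(y)-f(y'')|}\le\max\{5^{-q},H^{-q}\}\le\max\{5^{4+\log_Mu},H^{4+\log_Mu}\}.$$
The first assertion follows from (F1). The second follows by taking $\varepsilon=0$ and applying (F5).
\end{proof}

The next lemma provides limits of immersions even when the limiting singular set separates the domain.

\begin{lem}\label{compact}
Let $\Omega\subset\R^n$ be a domain, let $E_\infty\subset\R^n$ be a closed porous set, and let $f_j$ be $K$-quasiconformal immersions of open subsets of $\R^n$. Suppose that each point of $\Omega$ lies in a ball $V\subset\Omega$ for which there is a homeomorphism $\Theta_V$ with the following property: on every compact subset of $V\setminus E_\infty$, the mappings $f_j$ are defined, injective and $\Theta_V$-quasim\"obius for all large $j$.

Then there are M\"obius transformations $\mu_j$ and a $K$-quasiconformal immersion $g$ of $\Omega$ such that, along a subsequence, $\mu_j\circ f_j\to g$ locally uniformly on $\Omega\setminus E_\infty$.
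\end{lem}

\begin{proof}
Cover $\Omega$ by such balls $V_1,V_2,\dots$, numbered so that each ball after the first meets an earlier one. Choose $\mu_j$ so that $\mu_j\circ f_j$ sends three fixed points of $V_1\setminus E_\infty$ to $0,e_1,\infty$. By (F3) and an exhaustion, a subsequence converges locally uniformly on $V_1\setminus E_\infty$ to a quasim\"obius embedding.

Suppose that we have such convergence on $V_i\setminus E_\infty$ for all $i<k$. The ball $V_k$ meets one of these $V_i$, and $E_\infty$ is nowhere dense. Hence the mappings converge to three distinct values at three points of $V_k\setminus E_\infty$, and (F3) applies on $V_k\setminus E_\infty$. A diagonal subsequence converges on $\Omega\setminus E_\infty$ to a mapping $g$ that is quasim\"obius on each $V_k\setminus E_\infty$. By (F4) and (F5), $g$ extends to a $K$-quasiconformal embedding of each $V_k$. These extensions agree on overlaps by continuity.
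\end{proof}

We shall need the theorem on isolated singularities \cite{Zor70,AM,MRV} for mappings into $\Rb$. It follows quickly from the preceding lemmas.

\begin{lem}\label{isolated}
Let $U\subset\R^n$ be open and $a\in U$. Every $K$-quasiconformal immersion $f:U\setminus\{a\}\to\Rb$ extends to a $K$-quasiconformal immersion of $U$.
\end{lem}

\begin{proof}
Take $a=0$ and $E=\{0\}$, which is $1$-porous. By Lemma \ref{localglobal}, it is enough to find a ball about $0$ without bad quadruples. Suppose instead that bad quadruples $Q_j$ shrink to $0$, and let $r_j:=\diam Q_j$. By regularity and \eqref{meets}, a subsequence of $r_j^{-1}Q_j$ converges to a quadruple $Q$ of distinct points of $\R^n\setminus\{0\}$.

By Lemma \ref{radius}, the mappings $f_j(x):=f(r_jx)$ satisfy the hypotheses of Lemma \ref{compact} on $\Omega=\R^n\setminus\{0\}$. The limit $g$ is injective by Lemma \ref{GHT}, so it extends to a $K$-quasiconformal embedding of $\R^n$ by (F4). Lemma \ref{radius} then gives $[gQ]\le\theta([Q])$. Consequently, for large $j$ in the subsequence, $f$ is injective on $Q_j$ and $[fQ_j]<2\theta([Q_j])$. This contradicts the choice of $Q_j$.
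\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We show in Subsection \ref{sub:split} that every bad quadruple gives rise to two smaller ones. In Subsection \ref{sub:quant} we deduce a quantitative removability theorem for porous sets. Subsection \ref{sub:41} proves $(4)\Rightarrow(1)$, and Subsection \ref{sub:rest} contains the remaining implications.

\subsection{Splitting of bad quadruples}\label{sub:split}
Let $U$, $E$ and $f$ be as in Definition \ref{def:bad}.

\begin{lem}\label{split}
There is $\rho=\rho(n,K,p)\in(0,1)$ with the following property. If $Q$ is bad and $B_Q\subset U$, then there are bad quadruples $Q',Q''$ of diameter at least $\rho\diam Q$ such that $2B_{Q'}$ and $2B_{Q''}$ are disjoint subsets of $B_Q$.
\end{lem}

\begin{proof}
Suppose not. Then there are numbers $\rho_j\to0$ and data $U_j,E_j,f_j,Q_j$ for which the conclusion fails with $\rho=\rho_j$. After similarities, $Q_j$ has first point $0$ and diameter $1$, so that $B_{Q_j}=\Bb(0,L)\subset U_j$.

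By \eqref{meets}, each $E_j$ meets $\Bb(0,L)$. Passing to a subsequence, we may assume that $\dist(\cdot,E_j)\to\dist(\cdot,E_\infty)$ locally uniformly for a nonempty closed set $E_\infty$. This set is again $p$-porous. We may also assume that $Q_j$ converges to a quadruple $Q_\infty\subset\Bb(0,1)$. Its points are distinct, and $\dist(Q_\infty,E_\infty)\ge\delta$.

Call $b\in B(0,L)$ a \emph{concentration point} if, along some subsequence, there are bad quadruples for $f_j$ that have diameter at least $\rho_j$ and shrink to $b$. By \eqref{meets}, every concentration point lies in $E_\infty$. If there is a concentration point $a$, we pass to the corresponding subsequence. After this there is no second concentration point $b$. Indeed, for suitable large $j$, the quadruples near $a$ and near $b$ would satisfy the conclusion of the lemma with $\rho=\rho_j$.

Put $\Omega:=B(0,L)\setminus\{a\}$, or $\Omega:=B(0,L)$ if there is no concentration point. In both cases $\Omega$ is a domain. Let $b\in\Omega$. Since $b$ is not a concentration point, there is $R>0$ such that $B(b,(2L+1)R)\subset\Omega$ and, for all large $j$, every bad quadruple $P\subset B(b,R)$ for $f_j$ has diameter less than $\rho_j$. Such a quadruple satisfies $B_P\subset U_j$, so \eqref{meets} gives
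$$\dist(P,E_j)\le L\rho_j .$$
By Lemma \ref{localglobal} with $\varepsilon=L\rho_j$, the mapping $f_j$ is injective and $\Theta$-quasim\"obius on
$$\{y\in B(b,\kappa R):\dist(y,E_j)>6L\rho_j/p\}.$$
Every compact subset of $B(b,\kappa R)\setminus E_\infty$ lies in this set for all large $j$.

Lemma \ref{compact} now gives a $K$-quasiconformal immersion $g$ of $\Omega$ such that, along a subsequence, $\mu_j\circ f_j\to g$ locally uniformly on $\Omega\setminus E_\infty$. By Lemma \ref{isolated}, $g$ extends to a $K$-quasiconformal immersion of $B(0,L)$. By Lemma \ref{radius}, $g$ is injective on $Q_\infty$ and
$$[gQ_\infty]\le\theta([Q_\infty]).$$
As $Q_\infty\subset B(0,L)\setminus E_\infty=\Omega\setminus E_\infty$, the convergence is uniform near $Q_\infty$. Hence $Q_j$ is not bad for $f_j$ when $j$ is large, a contradiction.
\end{proof}

\subsection{Singularities on porous sets}\label{sub:quant}

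\begin{thm}\label{quant}
There is $c=c(n,K,p)\in(0,1)$ with the following property. Let $U\subset\R^n$ be open, let $E\subset\R^n$ be closed and $p$-porous, and let $f:U\setminus E\to\Rb$ be a $K$-quasiconformal immersion. If $a\in U\cap E$ and $f$ does not extend to a $K$-quasiconformal immersion of any neighbourhood of $a$, then every neighbourhood of $a$ contains a $c$-uniformly perfect subset of $E$.
\end{thm}

\begin{proof}
By Lemma \ref{localglobal}, every ball about $a$ contains a bad quadruple. We may therefore choose a bad quadruple $Q$ such that $B_Q$ lies in $U$ and in the given neighbourhood of $a$. Repeated use of Lemma \ref{split} produces a binary tree of nested closed balls with root $B_Q$. A ball of radius $R$ has two children with radii in $[\rho R,R/2]$, and the distance between the children is at least $2\rho R$. Let $C$ be the intersection, over all generations, of the union of the balls of that generation. Every ball of the tree meets $E$ by \eqref{meets}, so $C\subset E$.

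Let $x\in C$ and $0<s\le\diam C$. Among the balls of the tree that contain $x$, take the first whose radius $R$ satisfies $2R\le s$. Then $2R\ge\rho s$: either the parent has diameter greater than $s$, or the ball is the root and $2R\ge\diam C$. The child of this ball that does not contain $x$ contains a point $y\in C$, and
$$\rho^2s\le2\rho R\le|x-y|\le2R\le s .$$
Thus $C$ is $\rho^2$-uniformly perfect.
\end{proof}

\subsection{(4) implies (1)}\label{sub:41}
Taking closures, write $E=\bigcup_kE_k$ with each $E_k$ compact and porous. In particular, $E$ has measure zero and is nowhere dense. Let $f$ be a $K$-quasiconformal immersion of $U\setminus E$. Since $\infty\notin E$, we may assume that $U\subset\R^n$.

Let $S\subset U\cap E$ be the set of points near which $f$ has no extension as a $K$-quasiconformal immersion. This set is relatively closed in $U$. Local extensions are unique by continuity, so $f$ extends to a $K$-quasiconformal immersion of $U\setminus S$.

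Suppose that $S\ne\emptyset$. By the Baire category theorem, there are an index $k$ and a ball $B\subset U$ such that
$$\emptyset\ne S\cap B\subset E_k .$$
The extended mapping is a $K$-quasiconformal immersion of $B\setminus E_k$, and it does not extend across any point of $S\cap B$. By Theorem \ref{quant}, $E_k$ contains a uniformly perfect set. This contradicts (4). Hence $S=\emptyset$, and (1) holds.

\subsection{The remaining implications}\label{sub:rest}
Let $E$ be a nowhere dense compact set.

Assume (1), and let $f$ be a quasiconformal immersion of $\Rb\setminus E$. Its extension is a local homeomorphism of $\Rb$, hence a covering, hence a homeomorphism. So $f$ is injective and has dense image. This proves (2) and (3).

Assume that (4) fails, and apply Theorem \ref{example} to a uniformly perfect subset of $E$. The restriction of the resulting mapping $f$ to $\Rb\setminus E$ is bounded, so (3) fails. Since $f$ is a non-injective local homeomorphism, it maps two disjoint open sets $V,V'$ homeomorphically onto the same open set. The sets $f(V\cap E)$ and $f(V'\cap E)$ are nowhere dense, so some value is taken both in $V\setminus E$ and in $V'\setminus E$. Thus (2) fails as well.

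This completes the proof of Theorem \ref{main}, subject to Theorem \ref{example}.\qed

\section{Proof of Theorem \ref{example}}\label{sec:example}

We construct finitely many immersed blocks, each a ball with round holes. Up to a translation and a dilation, the data along each hole will be the outer boundary data of another block. The blocks can then be nested indefinitely with bounded distortion. In this section, immersions between $n$-manifolds are smooth and sense-preserving.

We use the following theorem of Hirsch and Phillips \cite{Hir,Phi}; see also \cite{EM}. Let $V$ and $Y$ be oriented $n$-manifolds without boundary, where $V$ has no compact component. Then $h\mapsto dh$ induces a bijection from regular homotopy classes of immersions $V\to Y$ to homotopy classes of sense-preserving fibrewise isomorphisms $TV\to TY$.

\subsection{Periodic immersions and corrugations}
Put
$$\Lambda:=8\Z^n,\qquad X:=\R^n\setminus\bigcup_{k\in\Lambda}B(k,1/2).$$
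Periodicity always refers to $\Lambda$. The first lemma joins the identity to a large multiple of an immersed punctured torus.

\begin{lem}\label{periodic}
There are a periodic immersion $\alpha:X\to\R^n$, a number $t_0>1$, and periodic mappings $\beta_t:X\to\R^n$, $t\ge0$, smooth jointly in $t$ and the space variable, such that
$$\beta_t=0\ \text{ for } t\le1,\qquad \beta_t=t\alpha\ \text{ for } t\ge t_0,\qquad I+D\beta_t\in\GL\ \text{ for all } t .$$
\end{lem}

\begin{proof}
The punctured torus $(\R^n\setminus\Lambda)/\Lambda$ has an immersion $\alpha$ into $\R^n$ whose derivative is homotopic in $\GL$ to the constant $I$. Let $X':=\R^n\setminus\bigcup_{k\in\Lambda}\Bb(k,1/4)$. By compactness, there is $t_1>0$ such that $I+tD\alpha\in\GL$ on $X'$ for all $t\ge t_1$. For such $t$, this matrix function is homotopic to $D\alpha$, and hence to $I$, through periodic $\GL$-valued functions.

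The mapping $y\mapsto y+t_1\alpha(y)$ therefore induces an immersion $X'/\Lambda\to\R^n/\Lambda$ whose differential is homotopic to that of the inclusion. Here we use that the mapping itself is homotopic to the inclusion and that the tangent bundle of the torus is trivial. By the Hirsch--Phillips theorem, the two immersions are regularly homotopic.

Lift the regular homotopy to immersions $h_u:X'\to\R^n$, $0\le u\le1$, with $h_0=\mathrm{id}$. By continuity in $u$, each $h_u-\mathrm{id}$ is periodic. Also $h_1=\mathrm{id}+t_1\alpha+k$ for some $k\in\Lambda$. Thus $h_u-\mathrm{id}-uk$ is a path from $0$ to $t_1\alpha$. Continue it by $t\alpha$, $t\ge t_1$. Restricting to $X$, smoothing in the parameter and reparametrizing, we obtain $\beta_t$.
\end{proof}

Let
$$\mathcal A:=\{A\in\GL:\|A\|\,\|A^{-1}\|<2\}.$$
Polar decomposition retracts both $\mathcal A$ and $\GL$ onto $SO(n)$ by deformation. Hence the inclusion $\mathcal A\subset\GL$ is a homotopy equivalence.

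The next lemma prevents distortion from accumulating from one block to the next. It is a form of the Nash--Kuiper theorem \cite{Nash,Kui}. We include the proof because we need an isotopy.

\begin{lem}\label{kuiper}
Let $T$ be an immersion of the shell $Y:=\{1/2\le|y|\le1\}$ into $\R^n$. There is a diffeomorphism $h$ of $Y$, isotopic to the identity and equal to it near $\partial Y$, such that $D(T\circ h)(y)\in\mathcal A$ for $|y|=3/4$.
\end{lem}

\begin{proof}
Let $g$ be the pull-back of the Euclidean metric by $T$. Let $S:=\{|y|=3/4\}$, with its round metric $g_S$, and let $u_0:S\to Y$ be the inclusion. For large $\lambda$, the form $\lambda^2g_S-u_0^*g$ is positive definite. By Nash's decomposition, it is a finite sum of forms $a^2d\psi^2$, where $a$ and $\psi$ are smooth and $d\psi\ne0$ on the support of $a$. We show that any embedding $u:S\to\operatorname{int}Y$ can be isotoped so as to add one such form to $u^*g$, with arbitrarily small error.

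For $b\in\R$, reparametrize the curve $t\mapsto(t,b\sin t)$ with constant speed $v(b)$, keeping the parameter values in $2\pi\Z$ fixed. We have $v(b)^2=1+\sigma^2$, where $b\mapsto\sigma$ is an odd smooth diffeomorphism of $\R$. Write the reparametrized curve as $(t+\Gamma_1(\sigma,t),\Gamma_2(\sigma,t))$. The functions $\Gamma_i$ are smooth and $2\pi$-periodic in $t$, they vanish for $\sigma=0$, and
$$1+\partial_t\Gamma_1>0,\qquad(1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+\sigma^2 .$$

Take gradients and lengths on $S$ with respect to $u^*g$, and let $\mathbf n$ be a $g$-unit normal field along $u$. On the support of $a$, put
$$\xi:=\frac{du(\nabla\psi)}{|\nabla\psi|^2},\qquad\zeta:=\frac{\mathbf n}{|\nabla\psi|},\qquad\sigma:=a|\nabla\psi|,$$
and
$$u_N:=u+N^{-1}\bigl(\Gamma_1(\sigma,N\psi)\,\xi+\Gamma_2(\sigma,N\psi)\,\zeta\bigr).$$
Elsewhere put $u_N:=u$. Then $du_N=du+(\partial_t\Gamma_1\,\xi+\partial_t\Gamma_2\,\zeta)\,d\psi+O(1/N)$, and so
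$$u_N^*g=u^*g+a^2d\psi^2+O(1/N).$$
Let $\pi$ be the $g$-normal projection onto $u(S)$. Since $1+\partial_t\Gamma_1$ has a positive lower bound, $u^{-1}\circ\pi\circ u_N$ is a local diffeomorphism of $S$ for large $N$. It is homotopic to the identity, so it is a diffeomorphism. Hence $u_N$ is an embedding, and it is isotopic to $u$.

After finitely many steps, we obtain an embedding $u$ isotopic to $u_0$ with $u^*g$ as close to $\lambda^2g_S$ as we wish. By isotopy extension and the uniqueness of tubular neighbourhoods, there is a diffeomorphism $h$ of $Y$, isotopic to the identity and equal to it near $\partial Y$, with $h|_S=u$ and $Dh(y)(y/|y|)=\lambda\mathbf n(y)$ on $S$. Here $\mathbf n$ is the outer normal. Along $S$, the metric $h^*g$ is then close to $\lambda^2$ times the Euclidean metric, as required.
\end{proof}

\subsection{A finite system of blocks}
Let $\Sigma:=\{1/2\le|y|\le3\}\subset X$, and give $C^1(\Sigma,\R^n)$ the norm $\|G\|_1:=\sup|G|+\sup\|DG\|$. Let $\mathcal T$ consist of the restrictions to $\Sigma$ of the mappings
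$$y\mapsto\frac{A(y+\beta_t(y))}{1+t}\quad(t\ge0)\qquad\text{and}\qquad y\mapsto A\alpha(y),$$
where $A\in\overline{\mathcal A}$ and $\|A\|=1$. The second mapping is the limit of the first as $t\to\infty$. Thus $\mathcal T$ is a compact set of immersions. Deforming $t$ to $0$ shows that $DT:\Sigma\to\GL$ is null-homotopic for every $T\in\mathcal T$.

Choose $\varepsilon>0$ such that the least singular value of $DT(y)$ exceeds $7\varepsilon$ for all $T\in\mathcal T$ and $y\in\Sigma$. Let $T_1,\dots,T_\nu\in\mathcal T$ be an $\varepsilon$-net. We add the M\"obius transformation
$$T_0(y):=\frac{(-y_1,y_2,\dots,y_n)}{|y|^2}.$$

Fix a smooth function $0\le\chi\le1$ with $|\nabla\chi|\le3$, equal to $1$ for $|y|\le3/2$ and to $0$ for $|y|\ge2$. Suppose that $G$ is smooth, $\|G-T\|_1\le\varepsilon$ and $\|T_i-T\|_1\le\varepsilon$ for some $T\in\mathcal T$. Then
\begin{equation}\label{cutoff}
G+\chi\,(T_i-G)\ \text{ is an immersion of }\Sigma,
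\end{equation}
because its derivative is within $7\varepsilon$ of $DT$.

\begin{lem}\label{filling}
Let $W\subset\R^n$ be a closed ball or a closed spherical shell. Let $\varphi:W\to\R^n$ and $A:W\to\mathcal A$ be smooth, with $A=D\varphi$ near $\partial W$. Then there are finitely many, and at least two, disjoint balls $\Bb(z_j,s)\subset\operatorname{int}W$ and an immersion $F$ of $W\setminus\bigcup_jB(z_j,s)$ into $\R^n$ such that $F=\varphi$ near $\partial W$ and
$$F(z_j+sy)=v_j+\lambda_jT_{i(j)}(y)\qquad\text{for }1\le|y|\le3/2,$$
where $v_j\in\R^n$, $0<\lambda_j\le1/2$ and $1\le i(j)\le\nu$.
\end{lem}

\begin{proof}
Let $V$ be a relatively open neighbourhood of $\partial W$ in $W$ on which $A=D\varphi$. Choose $\tau\ge t_0$ so large that, for all $x\in W$ and $y\in X$,
\begin{equation}\label{tau}
A(x)^{-1}D\varphi(x)+\tau D\alpha(y)\in\GL,\qquad
\frac{4\|D\varphi(x)-A(x)\|}{(1+\tau)\|A(x)\|}<\frac\varepsilon2 .
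\end{equation}
Choose a smooth function $t:W\to[0,\tau]$ that vanishes near $\partial W$ and equals $\tau$ on $W\setminus V$ and on some ball. For large $N$, let $Z$ be the set of points $z\in N^{-1}\Lambda$ for which $\Bb(z,1/N)$ meets $\{t\ge1\}$. This set has at least two points, and the balls $\Bb(z,3/N)$, $z\in Z$, are disjoint and lie in $\operatorname{int}W$.

On $W\setminus\bigcup_{z\in Z}B(z,1/(2N))$, define
$$F_N(x):=\varphi(x)+N^{-1}A(x)\,\beta_{t(x)}(Nx).$$
The last term is read as $0$ where $t(x)<1$; at all other points of this set, $Nx\in X$. Where $t<1$, we have $DF_N=A$. Where $Nx\in X$,
$$DF_N(x)=D\varphi(x)+A(x)D\beta_{t(x)}(Nx)+O(1/N)$$
uniformly. The matrix $D\varphi(x)+A(x)D\beta_{t(x)}(y)$ lies in $\GL$ for all $(x,y)\in W\times X$. This follows from Lemma \ref{periodic} if $x\in V$, and from \eqref{tau} otherwise. By periodicity, these matrices form a compact set. Hence $F_N$ is an immersion for large $N$.

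Let $z\in Z$ and put $\lambda:=(1+t(z))\|A(z)\|/N$, which is at most $1/2$ for large $N$. For $y\in\Sigma$, set
$$G(y):=\frac{F_N(z+y/N)-\varphi(z)}{\lambda}.$$
Since $Nz\in\Lambda$, we have, in the norm $\|\cdot\|_1$ and uniformly in $z$,
$$G(y)=\frac{A(z)\bigl(y+\beta_{t(z)}(y)\bigr)}{(1+t(z))\|A(z)\|}+\frac{\bigl(D\varphi(z)-A(z)\bigr)y}{(1+t(z))\|A(z)\|}+O(1/N).$$
The first term belongs to $\mathcal T$. The second vanishes if $z\in V$, and otherwise has norm less than $\varepsilon/2$ by \eqref{tau}. For large $N$, we may therefore use \eqref{cutoff} to replace $G$ by an immersion that equals some $T_i$ for $|y|\le3/2$ and equals $G$ for $|y|\ge2$. Doing this for every $z\in Z$ gives $F$, with $s=1/N$.
\end{proof}

\begin{lem}\label{blocks}
For each $i\in\{0,\dots,\nu\}$ there are disjoint balls $\Bb(z_{ij},s_{ij})\subset B(0,1)$, $1\le j\le m_i$, with $m_i\ge2$, and an immersion
$$F_i:\Bb(0,1)\setminus\bigcup_jB(z_{ij},s_{ij})\to\R^n$$
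such that $F_i=T_i$ near the unit sphere and
\begin{equation}\label{holes}
F_i(z_{ij}+s_{ij}y)=\sigma_{ij}\bigl(T_{k(i,j)}(y)\bigr)
\end{equation}
for $|y|\ge1$ close to $1$. Here $\sigma_{ij}(w)=v_{ij}+\lambda_{ij}w$. We have $k(0,1)=0$ and $\sigma_{01}=\mathrm{id}$. For all other pairs $(i,j)$, we have $k(i,j)\ge1$ and $0<\lambda_{ij}\le1/2$.
\end{lem}

\begin{proof}
Let $i\ge1$, and take $h$ from Lemma \ref{kuiper} for $T_i$. Put $W:=\Bb(0,3/4)$, and let $\varphi$ be a smooth mapping of $W$ equal to $T_i\circ h$ near $\partial W$. On $\partial W$, the matrix $D\varphi$ lies in $\mathcal A$. It is homotopic to $DT_i$, so it is null-homotopic in $\GL$, and hence in $\mathcal A$. Thus there is a smooth $A:W\to\mathcal A$ equal to $D\varphi$ near $\partial W$. Define $F_i$ by Lemma \ref{filling} in $W$, and by $T_i\circ h$ for $3/4\le|y|\le1$.

For $i=0$, put $W:=\{1/2\le|y|\le1\}$. Let $\omega$ be a positive smooth function on $W$, equal to $1$ near the outer sphere and to $1/2$ near the inner sphere. Apply Lemma \ref{filling} with $\varphi:=\omega T_0$ and $A:=\omega DT_0$, noting that $A$ is conformal. Near the inner sphere, $\varphi(y)=T_0(y)/2=T_0(2y)$. Hence $B(0,1/2)$ serves as the hole with $j=1$.
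\end{proof}

All the objects in Lemma \ref{blocks} depend only on $n$. Put $m:=\max_im_i$.

\subsection{Proof of Theorem \ref{example}}\label{sub:assemble}
Call a ball $B(x,r)$ \emph{admissible} if $r\le\diam E$ and $E$ meets $B(x,r/4)$. Put $q:=c/2$ and $\gamma:=q^m/16$.

Let $B(x,r)$ be admissible, and choose $e\in E\cap B(x,r/4)$. Uniform perfectness gives points $a_1,\dots,a_m\in E$ with
$$cq^jr/4\le|a_j-e|\le q^jr/4 .$$
Their mutual distances are at least $q^mr/4=4\gamma r$. Let $x_j$ be a point of the grid $x+\frac{\gamma r}{4\sqrt n}\Z^n$ nearest to $a_j$, so that $|x_j-a_j|\le\gamma r/8$. The balls $B(x_j,\gamma r)$ are admissible, their closures lie in $B(x,r)$, and their mutual distances are at least $\gamma r$.

Write $x_j=x+ry_j$. Because of the grid, only finitely many configurations $(y_1,\dots,y_m)$ can occur, and they lie in a list depending only on $n$ and $c$. For each configuration and each $i$, fix a diffeomorphism $\Phi$ of $\Bb(0,1)$ that is the identity near the unit sphere and satisfies
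$$\Phi(y_j+\gamma y)=z_{ij}+s_{ij}y\qquad\text{for $y$ near }\Bb(0,1),\quad1\le j\le m_i .$$
Such a diffeomorphism exists by isotopy extension: shrink the balls, move their centres without collisions, and expand them again.

We now define a tree of admissible balls with labels $(i,\sigma)$, where $0\le i\le\nu$ and $\sigma(w)=v+\lambda w$ with $\lambda>0$. The root is any admissible ball $B(x_0,r_0)$, with label $(0,\mathrm{id})$. Outside it, put
$$f(x_0+r_0y):=T_0(y),\qquad1\le|y|\le\infty .$$
If $B(x,r)$ has label $(i,\sigma)$, its children are the balls $B(x_j,\gamma r)$, $1\le j\le m_i$, with labels $(k(i,j),\sigma\circ\sigma_{ij})$. On $\Bb(x,r)$ with the children removed, put
$$f(x+ry):=\sigma\bigl(F_i(\Phi(y))\bigr).$$
By \eqref{holes}, the formula $f(x+ry)=\sigma(T_i(y))$ holds on both sides of $\partial B(x,r)$, near this sphere. Thus the pieces fit together to form a smooth immersion of $\Rb\setminus C$, where $C$ is the limit set of the tree.

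Every ball has at least two children and meets $E$, and the radii tend to $0$. So $C$ is a Cantor set contained in $E$. Up to similarities, $f$ consists of $T_0$ and finitely many immersions $F_i\circ\Phi$ of compact sets. Hence $f$ is a $K$-quasiconformal immersion with $K=K(n,c)$.

There is exactly one branch of the tree whose labels are all $(0,\mathrm{id})$. Any other branch leaves it at some generation, and from then on every $\sigma_{ij}$ that occurs has ratio at most $1/2$. Consequently, every label $\sigma(w)=v+\lambda w$ satisfies $\lambda\le1$ and $|v|\le2\max|v_{ij}|$. Thus $f$ is bounded.

Finally, $f$ maps the boundary of each ball of the distinguished branch onto the unit sphere. Hence $f$ is not injective, and it has no limit at the point of $C$ to which these balls shrink.\qed

\begin{rem}\label{rem:dim}
There are removable Cantor sets of Hausdorff dimension arbitrarily close to $n$. Fix an integer $b\ge3$. Let $F\subset[0,1]$ consist of the numbers whose digits in base $b$ are at most $b-2$ and vanish in the positions $2^k+1,\dots,2^k+k$ for every $k\geq1$. Put $E:=F^n$. The omitted digit makes $E$ porous. The prescribed positions have density zero, so
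$$\dim_HE=n\,\frac{\log(b-1)}{\log b}.$$
For every $k$, the set $E$ is covered by cubes of side $b^{-2^k-k}$ at mutual distances at least $b^{-2^k}/2$. Taking $s=b^{-2^k}/4$ with $k$ large shows that no subset of $E$ is uniformly perfect. Thus $E$ is removable by Theorem \ref{main}. Sets of this kind in the plane appear in \cite{SSS}.

On the other hand, self-similar Cantor sets in a line are uniformly perfect and can have arbitrarily small dimension. None of them is removable.
\end{rem}

\begin{rem}\label{rem:BA}
Every uniformly perfect set $C\subset\R$ contains a badly approximable number. This is known from the theory of Schmidt games, see \cite{McM}, and the argument is short. As in Subsection \ref{sub:assemble}, each admissible interval of radius $r$ contains two admissible intervals of radius $\gamma r$ at distance at least $\gamma r$ from each other. Distinct fractions with denominators at most $(5r)^{-1/2}$ differ by at least $5r$. Hence one of the two subintervals has distance at least $\gamma r/2$ from all of these fractions. Choosing this subinterval at each step gives a point $x\in C$ with
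$$|x-k/l|\ge\frac{\gamma^2}{10\,l^2}$$
for all integers $k$ and all large $l$.

The badly approximable numbers have measure zero. So their complement in $[0,1]$ contains compact sets of length arbitrarily close to $1$. By Theorem \ref{main}, these sets, placed on a line in $\R^n$, are removable for quasiconformal immersions, although the segment containing them is not.
\end{rem}

\end{document}
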